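\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs for coloring digraphs\\ with a forbidden cycle length modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ma and Zang proved that a strongly connected digraph with no directed cycle of length $1$ modulo $k$ is $k$-colorable. We prove this in a few lines: fix a closed walk through all the arcs, and take a $\Z_k$-coloring under which the walk winds around $\Z_k$ as few times as possible. We also give a short proof of their companion theorem, that a digraph with no directed cycle of length $r$ modulo $k$ can be partitioned into $k$ acyclic sets. Both proofs are self-contained. Both give polynomial-time algorithms, which answers a question of Chen, Ma and Zang.
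\end{abstract}

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. Walks, paths and cycles in a digraph are directed. Paths and cycles repeat no vertex, and a path may have length $0$. A digraph is \emph{strong} if it is strongly connected. A vertex coloring is \emph{proper} if no arc is monochromatic, and \emph{acyclic} if no cycle is monochromatic. Throughout, $k\ge 2$ is an integer.

The main theorem of Chen, Ma and Zang \cite{CMZ} is the following. It answers a question of Tuza \cite{Tuza}, who proved the undirected case, and it implies the theorems of Bondy \cite{Bondy} and of Gallai and Roy \cite{Gallai,Roy}.

\begin{theorem}[{\cite[Theorem 1]{CMZ}}]\label{thm:main}
Every strong digraph with no cycle of length $1$ modulo $k$ has a proper $k$-coloring.
\end{theorem}

Their second principal result allows any residue.

\begin{theorem}[{\cite[Theorem 3]{CMZ}}]\label{thm:acyclic}
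Let $r$ be an integer. Every digraph with no cycle of length $r$ modulo $k$ has an acyclic $k$-coloring.
\end{theorem}

\paragraph{Previous proofs.}
The only earlier proofs of the full theorems that I know are those in \cite{CMZ}. They build an ear decomposition, choosing each ear by a priority order on residue classes and maintaining invariants about all possible further ears. Theorem~\ref{thm:main} needs two invariants and an inductive step with four cases. Theorem~\ref{thm:acyclic} needs three invariants, three kinds of ears, five claims and fourteen cases.

Short proofs are known for special cases. Akbari, Ghodrati, Jabalameli and Saghafian \cite{AGJS} prove the case $r=1$ of Theorem~\ref{thm:acyclic} by depth-first search; see also \cite{CG}. Their coloring is acyclic but need not be proper, so it does not give Theorem~\ref{thm:main}. For undirected graphs, Moore and West \cite{MW} give short recoloring proofs for the residues $0$ and $1$.

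\paragraph{What is new.}
The new contributions are the proofs and the algorithms.
\begin{itemize}
\item Theorem~\ref{thm:main} is proved by one extremal choice and one recoloring, with no induction, decomposition or auxiliary result (Section~\ref{sec:main}).
\item Theorem~\ref{thm:acyclic} is proved by a decomposition that does not depend on $k$ or $r$, together with a one-line coloring rule (Section~\ref{sec:acyclic}). The other two theorems of \cite{CMZ} follow (Section~\ref{sec:cons}).
\item Chen, Ma and Zang end their paper by asking whether their colorings can be found by efficient combinatorial algorithms. The new proofs show that they can (Theorem~\ref{thm:alg}).
\end{itemize}

\paragraph{Sources of ideas.}
The recoloring in Section~\ref{sec:main} is the generalized Kempe change that Moore and West \cite{MW} use for undirected graphs. In a digraph this change can create new monochromatic arcs, so a different measure of progress is needed. We use a winding number, an idea borrowed from the coherent cyclic orders of Bessy and Thomass\'e \cite{BT}. The spine in Section~\ref{sec:acyclic} is a directed form of the $st$-numbering of Lempel, Even and Cederbaum \cite{LEC}. Two devices in that section already occur in \cite{CMZ}: inserting an ear directly after its origin, and choosing a residue whose successor is missing.

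\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since the digraph is strong, it has a closed walk $W$ that uses every arc at least once. Given any coloring $c$ of the vertices by $\Z_k$, define the \emph{cost} of an arc $xy$ to be the integer in $\{1,\dots,k\}$ congruent to $c(y)-c(x)$. The cost of $W$ is the sum of the costs of its arcs, counted with multiplicity. Choose $c$ to minimize the cost of $W$. We show that $c$ is proper.

Suppose that $c(u)=c(v)$ for some arc $uv$, so that $uv$ has cost $k$. Let $S$ be the set of vertices reachable from $v$ along arcs of cost $1$, including $v$ itself. Then $u\notin S$: a path of such arcs from $v$ to $u$ would have length $0$ modulo $k$, and with $uv$ it would form a cycle of length $1$ modulo $k$. So $uv$ enters $S$.

Add $1$ to the color of every vertex of $S$. Only arcs leaving or entering $S$ change cost.
\begin{itemize}
\item An arc leaving $S$ did not have cost $1$, by the definition of $S$, so its cost falls by $1$.
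\item The cost of an arc entering $S$ rises by $1$, unless it was $k$, in which case it falls to $1$.
\end{itemize}
The closed walk $W$ leaves $S$ exactly as often as it enters $S$, and it enters at least once along $uv$, which had cost $k$. So the cost of $W$ falls by at least $k$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:acyclic}}\label{sec:acyclic}

We use induction on the number of vertices of the digraph $D$. Every cycle lies in one strong component, so we may assume that $D$ is strong and has at least two vertices.

Given a sequence $v_0,\dots,v_m$ of distinct vertices with $m\ge1$, call a path \emph{increasing} if its vertices, in order, form a subsequence of it. Call the sequence a \emph{spine} if $v_mv_0$ is an arc and every $v_i$ lies on an increasing path from $v_0$ to $v_m$. Any cycle gives a spine. Let $v_0,\dots,v_m$ be a longest spine.

\medskip\noindent\emph{Coloring the spine.}
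Let $L_i\subseteq\Z_k$ be the set of lengths modulo $k$ of the increasing paths from $v_0$ to $v_i$. It is nonempty. One fixed increasing path from $v_i$ to $v_m$, followed by the arc $v_mv_0$, completes each of these paths to a cycle. No cycle has length $r$ modulo $k$, so $L_i\ne\Z_k$. Hence we can choose
\[
c_i\in L_i \quad\text{with}\quad c_i+1\notin L_i .
\]
If $v_iv_j$ is an arc with $i<j$, then $c_i+1\in L_j$, and therefore $c_i\ne c_j$.

\medskip\noindent\emph{Partitioning the digraph.}
Say that $v_i$ \emph{sees} a vertex $x$ if some path from $v_i$ to $x$ contains no spine vertex other than $v_i$. As $D$ is strong, every vertex is seen by some $v_i$. Put $x$ in the part $X_i$, where $i$ is least such that $v_i$ sees $x$. Note that $v_i\in X_i$.

We claim that an arc $xy$ from $X_i$ to $X_j$ with $i<j$ must be $v_iv_j$. First, $y$ is on the spine, since otherwise $v_i$ would see $y$. Thus $y=v_j$. Now let $P$ be a path by which $v_i$ sees $x$. If $x\ne v_i$, insert the vertices of $P-v_i$, in order, directly after $v_i$ in the sequence. Then $P$ followed by $xv_j$ is an increasing path from $v_i$ to $v_j$, and all old increasing paths remain increasing. So the new sequence is a longer spine, a contradiction. This proves the claim.

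\medskip\noindent\emph{Combining the colorings.}
Each $X_i$ is a proper subset of $V(D)$, so by induction $D[X_i]$ has an acyclic coloring by $\Z_k$. Permute its colors so that $v_i$ has color $c_i$. No cycle within one part is monochromatic. Any other cycle contains an arc from some $X_i$ to some $X_j$ with $i<j$. By the claim this arc is $v_iv_j$, and its ends have different colors. \qed

\section{Consequences and algorithms}\label{sec:cons}

For completeness we derive the other two theorems of \cite{CMZ}. Let $l(D)$ be the length of a longest odd cycle of $D$, with $l(D)=1$ if there is none.

\begin{corollary}[{\cite[Theorem 2]{CMZ}}]
Every strong digraph $D$ has a proper $(l(D)+1)$-coloring.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with the even number $k=l(D)+1$. A cycle of length $1$ modulo $k$ would be odd and longer than $l(D)$.
\end{proof}

The case $r=2$ of the next statement is due to Diwan, Kenkre and Vishwanathan \cite{DKV}, and \cite{CMZ} quotes it from there. Here it follows from the argument of Section~\ref{sec:acyclic}.

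\begin{corollary}[{\cite[Theorem 4]{CMZ}}]\label{cor:graph}
Let $1\le r\le k$. An undirected graph $G$ with no cycle of length $r$ modulo $k$ is $k$-colorable if $r\ne2$, and $(k+1)$-colorable if $r=2$.
\end{corollary}

\begin{proof}
Replace each edge of $G$ by two opposite arcs. An acyclic coloring of the resulting digraph is a proper coloring of $G$, and the only new cycle length is $2$. So Theorem~\ref{thm:acyclic} settles the case $r\ne2$.

For $r=2$, it suffices to find an acyclic $(k+1)$-coloring of any digraph in which no cycle on three or more vertices has length $r$ modulo $k$. Repeat the induction of Section~\ref{sec:acyclic} with the colors $\Z_k\cup\{\infty\}$, and set $c_m=\infty$. We then need $L_i\ne\Z_k$ only for $i<m$. This holds for $i=0$ because $L_0=\{0\}$. It holds for $0<i<m$ because the cycles constructed there contain the three vertices $v_0,v_i,v_m$. The rest of the proof is unchanged.
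\end{proof}

\begin{theorem}\label{thm:alg}
Let $D$ be a digraph with $n$ vertices and $a\ge1$ arcs, and let $k\ge 2$ be part of the input.
\begin{enumerate}
\item[(i)] If $D$ is strong, then in time $O(na^2)$ one can find a proper $k$-coloring of $D$ or a cycle of length $1$ modulo $k$.
\item[(ii)] In polynomial time one can find an acyclic $k$-coloring of $D$ or cycles of all $k$ lengths modulo $k$.
\end{enumerate}
The colorings in Corollary~\ref{cor:graph} can also be found in polynomial time.
\end{theorem}

\begin{proof}
We may assume $k<n$, since otherwise all vertices can have different colors.

(i) Start with any coloring by $\Z_k$. While there is a monochromatic arc $uv$, compute the set $S$ of Section~\ref{sec:main} by a graph search. If $u\in S$, output the resulting cycle of length $1$ modulo $k$ and stop. Otherwise add $1$ to the colors in $S$. Each round takes time $O(a)$.

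The walk $W$ is needed only to count the rounds. Listing the arcs cyclically and joining consecutive ones by shortest paths gives such a walk of length at most $na$. Its cost is positive and at most $kna$, and each recoloring lowers it by at least $k$. So there are at most $na$ rounds.

(ii) Follow Section~\ref{sec:acyclic}. Maximality of the spine was used only to exclude a path from $v_i$ to $v_j$, with $i<j$, that has at least one internal vertex and no internal vertex on the spine. So start from any cycle and insert such paths until none remains. There are at most $n$ insertions, each found by at most $n$ graph searches. The same searches give the parts $X_i$. Next compute
\[
L_0=\{0\},\qquad L_j=\bigcup_{i<j,\ v_iv_j\text{ an arc}}(L_i+1)\quad(1\le j\le m),
\]
recording one path for each residue found. If some $L_j$ equals $\Z_k$, its recorded paths extend to cycles of all lengths modulo $k$, and we stop. Otherwise choose the $c_j$ and recurse on the parts. Each call on two or more vertices either stops or splits its vertex set into at least two nonempty parts, namely the strong components or the $X_i$. So there are fewer than $2n$ calls.

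The same algorithm gives the colorings in Corollary~\ref{cor:graph}; when $r=2$, ignore $L_m$ and set $c_m=\infty$.
\end{proof}

\end{document}
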